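\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}
\DeclareMathOperator{\FP}{FP}
\newcommand{\x}{\mathsf{x}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\II}{\mathrm{II}}

\title{When does the Unruh-DeWitt detector\\ have a transition rate?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sharp switching behaviour of an Unruh-DeWitt detector, in first-order perturbation theory, for any Hadamard state of a scalar field on any globally hyperbolic spacetime of dimension $d\ge3$. All divergent and finite terms of the transition rate are obtained in closed form. The rate is finite if and only if $\lfloor d/2\rfloor-2$ local geometric quantities are constant along the worldline. In Minkowski space the condition is that the first $\lfloor d/2\rfloor-2$ Frenet curvatures be constant. For $d\ge7$ the rate generically diverges as $\delta^{6-d}$, where $\delta$ is the switching time, and we find the smallest coefficient that monotone switching can achieve. This proves the divergence anticipated by Hodgkinson and Louko, and it disproves and replaces their conjectured formula for $d=7$. We also show that every isometric embedding of the Schwarzschild black hole in a Minkowski space gives a divergent rate on an open dense set of infalling geodesics.
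\end{abstract}

\section{Introduction}

An Unruh-DeWitt detector \cite{unruh,dewitt} is a pointlike quantum system coupled to a field along a timelike worldline. Its transitions define a particle content for the field even when no symmetry selects positive frequencies. In a time-dependent situation one would like to know how many transitions occur per unit proper time at a given moment. This calls for an abrupt end to the interaction, which is delicate because the Wightman function is singular at coincidence \cite{schlicht}.

Satz \cite{satz} proposed to switch the detector smoothly over a time $\delta$, differentiate the transition probability with respect to the switch-off moment, and then let $\delta\to0$. The resulting rate is finite for general Hadamard states in spacetime dimensions $d=4$ \cite{louko-satz} and $d=3$ \cite{btz}. Hodgkinson and Louko \cite{HL,thesis} carried the analysis up to $d=6$ for the massless Minkowski vacuum. They found a finite rate for $d=5$, and for $d=6$ a logarithmic divergence unless the scalar proper acceleration is constant. They anticipated a generic divergence in all higher dimensions and all Hadamard states, and they conjectured a formula for $d=7$, again with a logarithmic divergence. From Fronsdal's six-dimensional embedding of Schwarzschild they also inferred that global embedding spacetime (GEMS) methods \cite{deser-levin} may fail for nonstationary motion.

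Later work has treated derivative coupling in two dimensions \cite{JAL}, related Dirac fields to scalar fields in twice the dimension \cite{LT}, and obtained analytic responses in constant curvature spacetimes \cite{BYZM}. To our knowledge, the sharp switching limit on general worldlines has remained open for $d\ge7$ in flat spacetime and for $d\ge5$ in general curved spacetimes. Which worldlines have a finite rate there? How fast does the rate diverge on the others, and can a better switching profile help?

We answer these questions for all $d\ge3$, all globally hyperbolic spacetimes and all Hadamard states, with arbitrary mass and curvature coupling. The singular part of the correlation function defines state-independent functions $w_1,w_2,\ldots$ of proper time. Our main formula \eqref{eq:main} gives the rate up to an error that vanishes with $\delta$. It shows that the rate is finite precisely when $w_1,\ldots,w_{\lfloor d/2\rfloor-2}$ are constant. If $w_k$ is the first of these that varies, the rate diverges as $\delta^{-(d-4-2k)}$, or logarithmically when the exponent is zero. No monotone switch-off avoids this, even if its shape is adjusted with $\delta$.

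In Minkowski space the criterion becomes constancy of the first $\lfloor d/2\rfloor-2$ Frenet curvatures. The $d=7$ rate contains a $1/\delta$ term that is absent from the conjecture of \cite{HL}, and its finite part differs from the conjecture already for uniform circular motion. For free fall in Ricci-flat spacetimes the divergence first appears at $d=8$. Finally, the failure of GEMS modelling for the Schwarzschild black hole holds for every embedding in a Minkowski space, whatever its dimension.

The definition of the rate and the family of switching functions are those of \cite{satz,louko-satz,HL}. We replace the $i\epsilon$ estimates of these papers by a short argument based on the wave front set \cite{radzikowski,fewster}. Finite part integrals are a standard tool in detector calculations; see \cite{ZRM} for a recent use in flat spacetime of general dimension.

Section \ref{sec:model} sets up the model and section \ref{sec:response} removes the regulator. The main formula is derived in section \ref{sec:sharp} and the finiteness criterion in section \ref{sec:dimension}. Section \ref{sec:mink} treats Minkowski space and section \ref{sec:bh} black holes. Section \ref{sec:summary} concludes.

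The signature is $(-+\cdots+)$, the Ricci scalar of de Sitter space is positive, and $\hbar=c=1$. Sans-serif letters denote spacetime points and vectors. We write $\hat g(\omega)=\int \dd y\,e^{-i\omega y}g(y)$.

\section{Detector model and Hadamard states}
\label{sec:model}

Let $\phi$ be a real scalar field obeying $(\Box-m^2-\xi R)\phi=0$ on a smooth globally hyperbolic spacetime of dimension $d\ge3$. A two-level detector with gap $E$ follows a smooth timelike worldline $\x(\tau)$, parametrised by proper time. It couples linearly to $\phi$ through a real switching function $\chi\in C_0^\infty$. Up to a factor that depends only on the detector, the first-order transition probability is the response function
\begin{equation}
\F(E)=\iint \dd u\,\dd v\,\chi(u)\chi(v)K(u,v),\qquad K(u,v):=e^{-iE(u-v)}W(u,v),
\label{eq:F}
\end{equation}
where $W$ is the pull-back of the Wightman distribution to the worldline. Note that $\overline{K(u,v)}=K(v,u)$. Throughout,
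\begin{equation}
T:=\tfrac12(u+v),\qquad s:=u-v .
\end{equation}

We take the state to be Hadamard and use the following two standard facts.

\medskip\noindent
(H1) For nearby points the Wightman distribution is the $\epsilon\to0_+$ limit of
\begin{equation}
\alpha_d\,\frac{U}{\sigma_\epsilon^{d/2-1}}+V\ln\sigma_\epsilon+W_{\rm reg},
\qquad \alpha_d:=\frac{\Gamma(d/2-1)}{4\pi^{d/2}} .
\label{eq:hadamard}
\end{equation}
Here $\sigma$ is the squared geodesic distance, $\sigma_\epsilon=\sigma+2i\epsilon\Delta t+\epsilon^2$, and $t$ is a time function. The biscalars $U$ and $V$ are real, smooth, symmetric and determined by the local geometry and the field equation. At coincidence $U=1$, and for odd $d$ we have $V=0$. We truncate their Hadamard series at an order high enough to make $W_{\rm reg}$ of class $C^1$ \cite{kay-wald,sahlmann-verch,moretti,DF}.

\medskip\noindent
(H2) $W$ is smooth near $(u,v)$ unless $\x(u)$ and $\x(v)$ coincide or are joined by a null geodesic. Its wave front set contains only covectors whose $u$ and $v$ components are nonzero and have fixed opposite signs \cite{radzikowski,sahlmann-verch,fewster}. Consequently \cite{hormander}, smearing $W$ in one argument gives a smooth function of the other, and
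\begin{equation}
\iint\dd u\,\dd v\,\varphi(u,v)\,e^{-i\omega s}\,W(u,v)\to0\quad\text{as }\omega\to+\infty
\label{eq:posfreq}
\end{equation}
for every test function $\varphi$.

\section{Response function for $d\ge3$}
\label{sec:response}

\subsection{Singular part of the correlation function}

Define $P_0:=1$ and, for $n\ge1$,
\begin{equation}
P_n(s):=\frac1{(is+0)^n}=\frac1{(n-1)!}\int_0^\infty\dd\omega\,\omega^{n-1}e^{-i\omega s}.
\label{eq:Pn}
\end{equation}
These distributions satisfy $isP_n=P_{n-1}$, $P_n'=-inP_{n+1}$ and $P_n(-s)=\overline{P_n(s)}$.

On the worldline $\sigma=-s^2S(T,s)$, where $S$ is smooth and even in $s$, and $S(T,0)=1$. The pull-back of $U$ is also even in $s$. We can therefore define real smooth functions $w_k$ by the Taylor expansion
\begin{equation}
\alpha_d\,U\,S^{1-d/2}=\sum_{0\le2k<d-2}w_k(T)\,(is)^{2k}+O(s^{d-2}).
\label{eq:wdef}
\end{equation}
They are independent of the state, and $w_0=\alpha_d$ is constant.

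For small nonzero $s$, (H1) shows that $W$ is the function
\[
\alpha_dUS^{1-d/2}(is)^{2-d}+V\,[2\ln(is)+\ln S]+W_{\rm reg}.
\]
Away from $s=0$ we thus have
\begin{equation}
W=\sum_{0\le2k<d-2}w_k(T)\,P_{d-2-2k}(s)+\rho(T,s),
\label{eq:Wsing}
\end{equation}
where $\rho$ and $\partial_T\rho$ are bounded near $s=0$ by a constant times $1+\bigl|\ln|s|\bigr|$, locally uniformly in $T$. We call such a remainder \emph{mild}.

In fact \eqref{eq:Wsing} holds as an identity of distributions across $s=0$. The difference of the two sides is supported at $s=0$, so locally it is a finite sum of derivatives of the Dirac delta in $s$, with coefficients that are distributions in $T$. Pair it with $\varphi(T)\zeta(s)e^{-i\omega s}$, where $\varphi$ is a test function and $\zeta$ is a narrow cutoff equal to one near zero. The result is a polynomial in $\omega$. This polynomial tends to zero as $\omega\to+\infty$: the contribution of $W$ does so by \eqref{eq:posfreq}, those of the $P_n$ by \eqref{eq:Pn}, and that of $\rho$ by the Riemann-Lebesgue lemma. It therefore vanishes for every $\varphi$, and so does the difference.

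\subsection{Regulator-free formula}

Expanding $e^{-iEs}$ in powers of $is$ gives
\begin{equation}
K=\sum_{n\ge1}b_n(T)P_n(s)+\text{mild},\qquad
b_n:=\sum_{0\le 2k\le d-2-n}\frac{(-E)^{d-2-n-2k}}{(d-2-n-2k)!}\,w_k .
\label{eq:bn}
\end{equation}
The $b_n$ are real. They vanish for $n>d-2$ and are constant for $n>d-4$.

The test function in \eqref{eq:F}, $X(T,s):=\chi(T+s/2)\chi(T-s/2)$, is even in $s$. The even part of $P_{2j}$ is the finite part of $(is)^{-2j}$. By \eqref{eq:Pn}, the even part of $P_{2j+1}$ is $\pi(-1)^j/(2j)!$ times the $2j$th derivative of the Dirac delta. Hence
\begin{equation}
\F(E)=\int\dd T\left\{\pi\sum_{j\ge0}\frac{(-1)^j}{(2j)!}\,b_{2j+1}(T)\,\partial_s^{2j}X(T,0)
+2\FP\!\int_0^\infty\!\dd s\,X\Rp K\right\}.
\label{eq:Ffree}
\end{equation}
Here $\FP\int_0$ is the $\eta\to0_+$ limit of $\int_\eta$ after the negative powers of $\eta$ have been discarded. If null geodesics join distinct points of the worldline, the singularities at $s>0$ are integrated as distributions, which (H2) permits. Formula \eqref{eq:Ffree} expresses the response function in every dimension without a short-distance regulator.

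\section{Transition rate for rapid switching}
\label{sec:sharp}

Following \cite{satz,louko-satz,HL}, we take $\chi=\chi_1\chi_2$ with
\begin{equation}
\chi_1(u)=h_1\Bigl(\frac{u-\tau_0+\delta}{\delta}\Bigr),\qquad
\chi_2(u)=h_2\Bigl(\frac{\tau+\delta-u}{\delta}\Bigr),
\end{equation}
where $\Delta\tau:=\tau-\tau_0>0$, and the smooth functions $h_i(y)$ equal $0$ for $y\le0$ and $1$ for $y\ge1$. We describe the switch-off by the profile
\begin{equation}
g(y):=h_2'(1-y),\qquad g_\delta(u):=\delta^{-1}g\bigl((u-\tau)/\delta\bigr).
\end{equation}
Then $g$ is supported in $[0,1]$, $\int g=1$, and $\partial_\tau\chi=-\partial_u\chi_2=g_\delta$. The transition rate is
\begin{equation}
\dot\F_\tau:=\partial_\tau\F=2\Rp\iint\dd u\,\dd v\,g_\delta(u)\chi(v)K(u,v).
\label{eq:rate}
\end{equation}

We call $\tau$ \emph{regular} if no null geodesic joins $\x(\tau_0)$ to $\x(\tau)$, and we consider only regular $\tau$. This excludes a refocused signal from the switch-on arriving exactly at the switch-off. In Minkowski space every $\tau>\tau_0$ is regular, and in any of our spacetimes $\tau$ is regular when $\Delta\tau$ is small.

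We need \eqref{eq:bn} with the coefficients evaluated at $u$. Since $T=u+\frac i2(is)$, Taylor's theorem gives
\begin{equation}
K=\sum_{n\ge1}\beta_n(u)P_n(s)+\tilde\rho(u,s),\qquad
\beta_n:=\sum_{l\ge0}\frac{(i/2)^l}{l!}\,b_{n+l}^{(l)},
\label{eq:beta}
\end{equation}
with $\tilde\rho$ mild. Fix a small $\ell>0$ and a smooth function $\psi(v)$ that equals $0$ for $v\le\tau-2\ell$ and $1$ for $v\ge\tau-\ell$. Then $\chi=\chi_1(1-\psi)+\chi_2\psi$, and we insert the two pieces in \eqref{eq:rate} in turn. The error estimates leading to \eqref{eq:main} depend on $g$ only through $\int|g|$.

\subsection{Early part of the worldline}

The function $\chi_1(1-\psi)$ differs from $\theta(v-\tau_0)(1-\psi)$ by a bounded function supported in $[\tau_0-\delta,\tau_0]$. Since $K$ is smooth near $(\tau,\tau_0)$, the difference contributes $O(\delta)$. By the same smoothness and (H2), the integral of $K(u,v)$ against $\theta(v-\tau_0)(1-\psi(v))$ is smooth in $u$ near $\tau$. The early part therefore contributes
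\begin{equation}
2\Rp\int_0^{\Delta\tau}\dd s\,[1-\psi(\tau-s)]\,K(\tau,\tau-s)+O(\delta).
\label{eq:early}
\end{equation}

\subsection{Late part of the worldline}

For the piece $\chi_2\psi$ we use \eqref{eq:beta}. In the term with $\tilde\rho$, the region $|s|\le\delta$ contributes $O(\delta\ln\delta)$. For $s<-\delta$ we have $\chi_2(u-s)=0$. For $s>\delta$ we have $\chi_2(u-s)=1$, and replacing $u$ by $\tau$ costs $O(\delta)$. This term hence contributes
\begin{equation}
2\Rp\int_0^{\Delta\tau}\dd s\,\psi(\tau-s)\,\tilde\rho(\tau,s)+O(\delta\ln\delta).
\label{eq:latemild}
\end{equation}

For the singular terms we introduce
\begin{equation}
\Pi_1(s):=i\ln\frac{is+0}{\Delta\tau},\qquad \Pi_n(s):=\frac{P_{n-1}(s)}{i(n-1)}\quad(n\ge2),
\end{equation}
which obey $\Pi_n'=-P_n$. Integration by parts gives
\begin{equation}
\int\dd v\,P_n(u-v)\chi_2(v)\psi(v)=\int\dd v\,\Pi_n(u-v)\,\bigl[g_\delta(v)-\psi'(v)\bigr].
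\label{eq:parts}
\end{equation}
The $\psi'$ term is smooth near $u=\tau$, so we may set $u=\tau$ in it at cost $O(\delta)$. To identify its value, note that for small $\eta>0$
\[
\int_\eta^{\Delta\tau}\dd s\,P_n(s)\psi(\tau-s)=\Pi_n(\eta)-\int\dd v\,\Pi_n(\tau-v)\psi'(v).
\]
From now on $\FP$ also discards multiples of $\ln(\eta/\Delta\tau)$. For $n\ge2$, $\Pi_n(\eta)$ is a negative power of $\eta$, while $\Pi_1(\eta)=i\ln(\eta/\Delta\tau)-\pi/2$. The $\psi'$ term at $u=\tau$ thus equals $\FP\int_0^{\Delta\tau}\dd s\,P_n(s)\psi(\tau-s)$, plus $\pi/2$ when $n=1$.

On adding \eqref{eq:early} and \eqref{eq:latemild}, the cutoff $\psi$ drops out and we obtain
\begin{equation}
\dot\F_\tau=\dot\F^{\rm fin}_\tau+2\Rp\sum_{n\ge1}\iint\dd u\,\dd v\,g_\delta(u)g_\delta(v)\,\beta_n(u)\Pi_n(s)+O(\delta\ln\delta),
\label{eq:intermediate}
\end{equation}
where
\begin{equation}
\dot\F^{\rm fin}_\tau:=\pi\sum_{j\ge0}\frac{(-1/4)^j}{(2j)!}\,b^{(2j)}_{2j+1}(\tau)
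+2\FP\!\int_0^{\Delta\tau}\!\dd s\,\Rp\bigl[e^{-iEs}W(\tau,\tau-s)\bigr].
\label{eq:fin}
\end{equation}
The first term of \eqref{eq:fin} is $\pi\Rp\beta_1(\tau)$.

\subsection{Switch-off terms}

It remains to evaluate the double integrals in \eqref{eq:intermediate}. We expand about the midpoint again, using $u=T-\frac i2(is)$, so as to exploit the symmetry of $g_\delta(u)g_\delta(v)$. The result will involve the finite sums
\begin{equation}
f_p:=\sum_{j\ge0}\frac{(-1/4)^j}{(p+2j+1)!}\;b^{(2j+1)}_{p+2j+2},\qquad p\ge0,
\label{eq:fp}
\end{equation}
which vanish for $p>d-6$.

For $n=1$, replacing $\beta_1(u)$ by $\beta_1(T)$ costs $O(\delta\ln\delta)$. Only the even part of $\Pi_1$, namely $i\ln(|s|/\Delta\tau)$, then survives. Since $2\Ip\beta_1=f_0$, this term is the integral of $g_\delta(u)g_\delta(v)f_0(T)\ln(\Delta\tau/|s|)$.

For $n\ge2$ we have, up to a smooth function that vanishes at $s=0$ and so contributes $O(\delta)$,
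\[
\beta_n(u)\Pi_n(s)=\frac{1}{i(n-1)}\sum_{l\ge0}\sum_{r=0}^{n-1}\frac{(i/2)^l(-i/2)^r}{l!\,r!}\,b_{n+l}^{(l+r)}(T)\,P_{n-1-r}(s).
\]
Put $p=n-1-r$ and $q=l+r$, and sum over $n\ge2$. The coefficient of $b^{(q)}_{p+q+1}(T)P_p(s)$ is
\begin{equation}
\frac{-i\,(i/2)^q}{q!}\sum_{\substack{0\le r\le q\\ p+r\ge1}}\binom qr\frac{(-1)^r}{p+r}
=-i\,(i/2)^q\times\begin{cases}(p-1)!/(p+q)!\,,&p\ge1,\\[.5ex] -H_q/q!\,,&p=0,\end{cases}
\end{equation}
where $H_q=\sum_{r=1}^q1/r$. The two sums are $\int_0^1\dd y\,y^{p-1}(1-y)^q$ and $\int_0^1\dd y\,[(1-y)^q-1]/y$ respectively.

The pairing of $P_p$ with a real function even in $s$ is real. The operation $2\Rp$ therefore acts only on $-i(i/2)^q$, and gives zero for even $q$ and $(-1/4)^j$ for $q=2j+1$. For each $p\ge1$ the surviving terms add up to $(p-1)!\,f_p(T)P_p(s)$.

\subsection{Combining the contributions}

For $p\ge1$ define
\begin{equation}
Q_p[\varphi;g]:=(p-1)!\iint\dd y\,\dd y'\,g(y)g(y')\,\varphi\Bigl(\frac{y+y'}2\Bigr)P_p(y-y').
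\end{equation}
Rescaling $u=\tau+\delta y$ and $v=\tau+\delta y'$, we arrive at our main formula,
\begin{equation}
\boxed{\begin{aligned}
\dot\F_\tau={}&\dot\F^{\rm fin}_\tau+\sum_{p=1}^{d-6}\delta^{-p}\,Q_p\bigl[f_p(\tau+\delta\,\cdot\,);g\bigr]\\
&+\iint\dd y\,\dd y'\,g(y)g(y')\,f_0\Bigl(\tau+\delta\frac{y+y'}2\Bigr)\ln\frac{\Delta\tau}{\delta|y-y'|}\\
&-\sum_{j\ge0}\frac{(-1/4)^jH_{2j+1}}{(2j+1)!}\,b^{(2j+1)}_{2j+2}(\tau)+O(\delta\ln\delta).
\end{aligned}}
\label{eq:main}
\end{equation}
The error is uniform over profiles with $\int|g|$ bounded. Of the displayed terms, only $\dot\F^{\rm fin}_\tau$ depends on the state, and none depends on $h_1$.

For a fixed profile we may Taylor expand the $f_p$. Within the same error, the terms containing them become
\begin{equation}
\sum_{p=1}^{d-6}\sum_{l=0}^p\frac{f_p^{(l)}(\tau)}{l!\,\delta^{p-l}}\,Q_p[y^l;g]
+f_0(\tau)\Bigl(\ln\frac{\Delta\tau}\delta+\Lambda[g]\Bigr).
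\label{eq:expanded}
\end{equation}
The profile constants that we shall need are
\begin{equation}
\begin{aligned}
\Lambda[g]&:=-\iint\dd y\,\dd y'\,g(y)g(y')\ln|y-y'|,\\
M_p[g]&:=Q_p[1;g]=\int_0^\infty\dd\omega\,\omega^{p-1}|\hat g(\omega)|^2>0 .
\end{aligned}
\label{eq:Mp}
\end{equation}

\section{Spacetime dimension and finiteness of the rate}
\label{sec:dimension}

\subsection{The criterion}
\label{sec:criterion}

Let $I$ be an open interval of regular times and set $n_d:=\lfloor d/2\rfloor-2$. Every displayed term in \eqref{eq:main} other than $\dot\F^{\rm fin}_\tau$ contains a derivative of some $b_n$ with $n\ge2$. By \eqref{eq:bn}, these $b_n$ involve only the $w_k$ with $k\le n_d$. If those $w_k$ are constant on $I$, all such terms vanish.

Otherwise let $k\le n_d$ be the least index for which $w_k$ is not constant on $I$, and set $p:=d-4-2k\ge0$. On $I$, the $b_n$ with $n>p+2$ are constant and $\dot b_{p+2}=\dot w_k$. Hence $f_p=\dot w_k/(p+1)!$ and $f_{p'}=0$ for $p'>p$. Since $M_p[g]>0$, we have proved the following.

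\begin{quote}\itshape
For any Hadamard state, gap and profile, the rate has a finite sharp switching limit at every $\tau\in I$ if and only if $w_1,\ldots,w_{n_d}$ are constant on $I$. The limit is then \eqref{eq:fin}. Otherwise, with $k$ and $p=d-4-2k$ as above, at every $\tau\in I$ with $\dot w_k(\tau)\ne0$,
\end{quote}
\begin{equation}
\dot\F_\tau\sim\dot w_k(\tau)\times
\begin{cases}\dfrac{M_p[g]}{(p+1)!}\;\delta^{-p},&p\ge1,\\[2ex]
\ln(\Delta\tau/\delta),&p=0.\end{cases}
\label{eq:leading}
\end{equation}

For $d\le5$ the condition is empty. In every dimension it holds on the orbits of a Killing vector, whether or not the state is invariant, because the $w_k$ are geometric.

\subsection{Generic worldlines}

We quote the following expansions from \cite{DF}. In terms of the mass-dependent DeWitt coefficients $A_k$,
\begin{equation}
U=A_0+\frac{A_1\,\sigma}{2(d-4)}+\frac{A_2\,\sigma^2}{4(d-4)(d-6)}+\cdots,
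\label{eq:U}
\end{equation}
where we use the second term only for $d\ge5$ and the third only for $d\ge7$. On the worldline,
\[
A_0=1+\tfrac1{12}R_{ab}\dot\x^a\dot\x^bs^2+O(s^3),\qquad A_1=\bigl(\tfrac16-\xi\bigr)R-m^2+O(s).
\]
We also have the standard expansion $S=1+a^2s^2/12+O(s^4)$, where $a$ is the scalar proper acceleration (see for example \cite{louko-satz}). For $d\ge5$, \eqref{eq:wdef} then gives
\begin{equation}
w_1=\frac{\alpha_d}{24}\left[(d-2)a^2-2R_{ab}\dot\x^a\dot\x^b+\frac{2(1-6\xi)R-12m^2}{d-4}\right].
\label{eq:w1}
\end{equation}
For $d=6$ and $d=7$, constancy of \eqref{eq:w1} is the whole criterion.

At a given position, velocity and nonzero acceleration, the derivative of $a^2$ can be chosen freely. So $\dot w_1(\tau)\ne0$ on an open dense set of values of $\x(\tau)$ and its first three derivatives. It follows that \emph{in every globally hyperbolic spacetime and every Hadamard state the rate generically diverges as $\ln\delta$ for $d=6$ and as $\delta^{6-d}$ for $d\ge7$}. Table \ref{tab} collects the results.

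\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & generic rate & must be constant & in Minkowski space\\ \hline
$3,4,5$ & finite & nothing & nothing\\
$6$ & $\ln\delta$ & $w_1$ & $\kappa_1$\\
$7$ & $\delta^{-1}$ & $w_1$ & $\kappa_1$\\
$8$ & $\delta^{-2}$ & $w_1,w_2$ & $\kappa_1,\kappa_2$\\
$\ge9$ & $\delta^{6-d}$ & $w_1,\ldots,w_{n_d}$ & $\kappa_1,\ldots,\kappa_{n_d}$\\ \hline
\end{tabular}
\caption{Generic behaviour of the rate as $\delta\to0$, and the quantities whose constancy is equivalent to a finite limit. The $\kappa_j$ are the Frenet curvatures of section \ref{sec:frenet}.}
\label{tab}
\end{table}

\subsection{Optimal switch-off}

So far the profile was fixed as $\delta\to0$. We now minimise the divergence, separately for each $\delta$, over all monotone switch-offs, that is, over all profiles $g\ge0$.

We first minimise $M_p$ for $p\ge1$. Let $\nu=(p+1)/2$, and let $g_*$ be the function proportional to $[y(1-y)]^{\nu-1}$ on $(0,1)$, zero elsewhere, with unit integral. This trial function is familiar from the theory of the fractional Laplacian \cite{getoor}. Feynman's formula for combining denominators gives, for $0<y<1$,
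\[
(P_{p+1}*g_*)(y)=(iy+0)^{-\nu}\bigl(i(y-1)+0\bigr)^{-\nu}=[y(1-y)]^{-\nu}.
\]
This is real and $P_p'=-ipP_{p+1}$, so $\Rp(P_p*g_*)$ is constant on $(0,1)$.

Let $B$ be the real inner product with $B(g,g)=M_p[g]$. Then $B(g,g_*)=(p-1)!\int g\,\Rp(P_p*g_*)$ takes the same value for all $g\in C_0^\infty(0,1)$ of unit integral. Every profile, and $g_*$ itself, is a $B$-limit of such functions: shrink the support about $y=\frac12$ and mollify. Hence $B(g-g_*,g_*)=0$, and so $M_p[g]\ge M_p[g_*]$. The approximants of $g_*$ are nonnegative, so $M_p[g_*]$ is the infimum over monotone profiles. From $|\hat g_*(\omega)|=\Gamma(1+p/2)(4/\omega)^{p/2}|J_{p/2}(\omega/2)|$ and $\int_0^\infty\dd z\,J_{p/2}(z)^2/z=1/p$ we find
\begin{equation}
\inf_{g\ge0}M_p[g]=\frac{4^p\,\Gamma(1+p/2)^2}{p}.
\label{eq:inf}
\end{equation}

Next we control the subleading terms uniformly in $g$. Cut $\varphi$ off outside a fixed neighbourhood of $[0,1]$ and insert its Fourier representation, to get
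\[
Q_q[\varphi;g]=\int\frac{\dd\lambda}{2\pi}\,\hat\varphi(\lambda)\int_0^\infty\dd\omega\,\omega^{q-1}\,\hat g(\omega-\lambda/2)\,\overline{\hat g(\omega+\lambda/2)} .
\]
The inequality $\omega\le(1+|\lambda|)(1+|\omega\pm\lambda/2|)$ and the Cauchy-Schwarz inequality yield
\begin{equation}
|Q_q[\varphi;g]|\le C\,\|\varphi\|_{C^{q+1}}\int_{-\infty}^\infty\dd\omega\,(1+|\omega|)^{q-1}|\hat g(\omega)|^2 .
\label{eq:Qbound}
\end{equation}
For $g\ge0$ we have $|\hat g|\le1$. Together with \eqref{eq:inf}, this bounds the integral in \eqref{eq:Qbound} by a constant times $M_p[g]$ for all $1\le q\le p$. Young's inequality gives $0\le\Lambda[g]\le2\int g^2$, so $\Lambda[g]$ obeys a bound of the same kind.

Take $k$ and $p\ge1$ as in \eqref{eq:leading}. Apply these bounds to the terms of \eqref{eq:main} with index below $p$, and to the function $f_p(\tau+\delta\,\cdot\,)-f_p(\tau)$, whose $C^{p+1}$ norm is $O(\delta)$. We obtain
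\[
\dot\F_\tau=\delta^{-p}M_p[g]\left(\frac{\dot w_k(\tau)}{(p+1)!}+O(\delta\ln\delta)\right)
\]
uniformly over $g\ge0$. Therefore
\begin{equation}
\lim_{\delta\to0}\ \delta^p\inf_{g\ge0}|\dot\F_\tau|=\frac{4^p\,\Gamma(1+p/2)^2}{p\,(p+1)!}\;|\dot w_k(\tau)| .
\label{eq:optimal}
\end{equation}
For $p=0$, the logarithm in \eqref{eq:main} is positive once $\delta<\Delta\tau$, so that
\[
\dot\F_\tau=\bigl(\dot w_k(\tau)+O(\delta)\bigr)\bigl(\ln(\Delta\tau/\delta)+\Lambda[g]\bigr)+O(1)
\]
uniformly over $g\ge0$. As $\Lambda[g]\ge0$, the infimum of $|\dot\F_\tau|$ is asymptotic to $|\dot w_k(\tau)|\ln(\Delta\tau/\delta)$. Thus \emph{no choice of monotone switch-off lowers the order of the divergence}.

\section{Worldlines in Minkowski space}
\label{sec:mink}

\subsection{Frenet curvatures}
\label{sec:frenet}

Let $L_j$ be the length of the component of $\x^{(j+1)}$ orthogonal to $\dot\x,\ldots,\x^{(j)}$, with $L_0=1$. The Frenet curvatures are $\kappa_j=L_j/L_{j-1}$, with $\kappa_j:=0$ where an earlier curvature vanishes. Thus $\kappa_1=a$ and $\kappa_2$ is the torsion. We also write
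\begin{equation}
N_j:=\x^{(j+1)}\cdot\x^{(j+1)},\qquad S\sim1+\sum_{k\ge1}c_k(T)s^{2k}.
\end{equation}
We pass from the $w_k$ to the $\kappa_k$ in three steps.

First, in Minkowski space $U$ is a polynomial in $\sigma$ with constant coefficients, for any mass. By \eqref{eq:wdef},
\begin{equation}
w_k=(-1)^{k+1}\alpha_d\,(d/2-1)\,c_k+\text{a polynomial in }c_1,\ldots,c_{k-1}.
\label{eq:wc}
\end{equation}

Second, the products $G_{ij}:=\x^{(i)}\cdot\x^{(j)}$ obey
\begin{equation}
G_{ii}=N_{i-1},\qquad G_{i,i+1}=\tfrac12\dot N_{i-1},\qquad G_{i,j+1}=\dot G_{ij}-G_{i+1,j}.
\label{eq:G}
\end{equation}
By induction on $|i-j|$, $G_{ij}$ is a linear combination of the derivatives $N_l^{(i+j-2-2l)}$ with $2l\le i+j-2$. When $i+j=2k+2$, the coefficient of $N_k$ is $(-1)^{(i-j)/2}$, which equals $(-1)^k$ for odd $i$. Now square the expansion
\[
\x(T+s/2)-\x(T-s/2)\sim2\sum_{i\ \rm odd}\frac{(s/2)^i}{i!}\,\x^{(i)}(T)
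\]
and use $\sum_{i\ \rm odd}\binom{2k+2}{i}=2^{2k+1}$. This gives
\begin{equation}
c_k=\frac{2(-1)^{k+1}}{(2k+2)!}\,N_k+\text{a linear combination of derivatives of }N_1,\ldots,N_{k-1}.
\label{eq:cN}
\end{equation}

Third, suppose that $N_1,\ldots,N_{k-1}$ are constant on an interval. Then $G_{ij}$ is constant for $i+j\le2k+1$. The span of $\dot\x,\ldots,\x^{(k)}$ contains a timelike vector and is hence nondegenerate, so these constants determine the square of the projection of $\x^{(k+1)}$ on it. Thus
\begin{equation}
L_k^2=N_k+\text{constant}.
\label{eq:LN}
\end{equation}
The same argument shows that $L_1,\ldots,L_{k-1}$ are constant. If one of them vanishes, let $L_j$ be the first. Then $\x^{(j+1)}$ is a combination of $\dot\x,\ldots,\x^{(j)}$ with constant coefficients, and all later $L$'s vanish too. In every case $L_k=\kappa_1\cdots\kappa_k$.

Induction on $k$ with \eqref{eq:wc}, \eqref{eq:cN} and \eqref{eq:LN} shows that $w_1,\ldots,w_k$ are constant exactly when $\kappa_1,\ldots,\kappa_k$ are. Section \ref{sec:criterion} now gives the following classification.

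\begin{quote}\itshape
In $d$-dimensional Minkowski space, for any mass and any Hadamard state, the rate has a finite sharp switching limit throughout an interval if and only if the first $\lfloor d/2\rfloor-2$ Frenet curvatures are constant there. If $\kappa_k$ is the first of them that varies, \eqref{eq:leading} holds with
\end{quote}
\begin{equation}
\dot w_k=\frac{(d-2)\,\alpha_d}{(2k+2)!}\,(\kappa_1\cdots\kappa_{k-1})^2\,\frac{\dd\kappa_k^2}{\dd\tau}.
\end{equation}
The $d-1$ curvatures can be prescribed as arbitrary positive functions. Hence every exponent $d-4-2k$ with $1\le k\le n_d$ occurs, and every dimension admits nonstationary worldlines with a finite rate.

\subsection{Comparison with $d\le6$}

For the massless field, the first term of \eqref{eq:fin} equals
\[
\frac14,\qquad-\frac E{4\pi},\qquad\frac{4E^2+a^2}{64\pi},\qquad-\frac{E(E^2+a^2)}{24\pi^2}
\]
for $d=3,4,5,6$ respectively, as in \cite{HL}. Writing out the finite part produces the subtractions and the inverse powers of $\Delta\tau$ found there. For $d=6$ the remaining terms of \eqref{eq:main} are
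\[
\frac{\ddot\x\cdot\x^{(3)}}{12\pi^3}\Bigl(\ln\frac{\Delta\tau}{\delta}+\Lambda[g]-1\Bigr).
\]
This agrees with equation (6.7) of \cite{HL}, including the profile constant: two integrations by parts in their equation (6.8) give $C_+'=\Lambda[g]-1$.

\subsection{The case $d=7$}

From \eqref{eq:G}, $G_{13}=-N_1$ and $G_{15}=N_2-2\ddot N_1$. Hence
\[
c_1=\frac{N_1}{12},\qquad c_2=-\frac{G_{33}}{576}-\frac{G_{15}}{960}=\frac{\ddot N_1}{480}-\frac{N_2}{360}.
\]
For the massless field in $d=7$, expanding $S^{-5/2}$ gives
\begin{equation}
w_0=\frac3{16\pi^3},\qquad w_1=\frac{5N_1}{128\pi^3},\qquad w_2=\frac{35N_1^2+8N_2-6\ddot N_1}{6144\pi^3}.
\end{equation}
Here $f_1=\dot w_1/2$, $f_0=-E\dot w_1$ and $Q_1[\varphi;g]=\pi\int\varphi g^2$. The first term of \eqref{eq:fin} is $\pi(w_0E^4/24+w_1E^2/2+w_2-\ddot w_1/8)$. In the Minkowski vacuum we therefore have
\begin{align}
\dot\F_\tau={}&\frac5{256\pi^2}\int_0^1\dd y\,\Bigl(\frac{\dot N_1}\delta+y\ddot N_1\Bigr)g(y)^2
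-\frac{5E\dot N_1}{128\pi^3}\Bigl(\ln\frac{\Delta\tau}\delta+\Lambda[g]-1\Bigr)\notag\\
&+\frac{(4E^2+N_1)(4E^2+9N_1)}{2048\pi^2}+\frac{2(N_2+N_1^2)-9\ddot N_1}{1536\pi^2}\notag\\
&-\frac3{8\pi^3}\FP\!\int_0^{\Delta\tau}\!\dd s\,\frac{\sin(Es)}{[-(\Delta\x)^2]^{5/2}}+O(\delta\ln\delta),
\label{eq:d7}
\end{align}
where $\Delta\x=\x(\tau)-\x(\tau-s)$ and the $N_j$ are evaluated at $\tau$.

The conjectured equation (7.7) of \cite{HL}, read with a positive square root, has the opposite sign for the terms odd in $E$. More substantially, it lacks the first and fourth terms of \eqref{eq:d7}. The first is the leading divergence. The fourth vanishes for uniform linear acceleration, the case used in \cite{HL} to fix the conjecture, but it equals $\kappa_1^2\kappa_2^2/(768\pi^2)$ for uniform circular motion.

\subsection{Composite couplings in four dimensions}

The classification also has consequences in four-dimensional Minkowski space. Louko and Toussaint \cite{LT} showed that a detector coupled to the scalar density of a massless Dirac field in the $d$-dimensional vacuum responds, up to a constant factor, like a detector coupled linearly to a massless scalar in the $2d$-dimensional vacuum. In four dimensions its rate is therefore finite exactly when the acceleration and torsion are constant.

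Similarly, the Wick power $:\!\phi^q\!:$ of a massless scalar has the vacuum correlation function $q!\,(4\pi^2\sigma_\epsilon)^{-q}$, a multiple of the linear one in dimension $2q+2$. A detector coupled to it has a finite rate exactly when $\kappa_1,\ldots,\kappa_{q-1}$ are constant. For $q\ge4$ this singles out the stationary worldlines \cite{letaw}.

\section{Application: free fall and black holes}
\label{sec:bh}

\subsection{Ricci-flat spacetimes}

On a geodesic in a Ricci-flat spacetime \eqref{eq:w1} is constant, so the rate is finite for $d\le7$. For $d\ge8$ we need $w_2$. In this setting $S=1$, and the expansions of \cite{DF} reduce to
\begin{align*}
A_0&=1+\tfrac1{360}\mathcal E_{ab}\mathcal E^{ab}s^4+O(s^5),\\
A_1&=-m^2+\tfrac1{180}Z_{ab}\dot\x^a\dot\x^bs^2+O(s^3),\\
A_2&=\tfrac12m^4+\tfrac1{180}Z^a{}_a+O(s),
\end{align*}
where $\mathcal E_{ab}:=R_{acbe}\dot\x^c\dot\x^e$ and $Z_{ab}:=R_{acef}R_b{}^{cef}$. By \eqref{eq:U},
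\begin{equation}
w_2=\frac{\alpha_d}{360}\left[\mathcal E_{ab}\mathcal E^{ab}-\frac{Z_{ab}\dot\x^a\dot\x^b}{d-4}+\frac{Z^a{}_a+90m^4}{2(d-4)(d-6)}\right].
\label{eq:w2}
\end{equation}

Consider the Schwarzschild-Tangherlini black hole \cite{tangherlini}, with area-radius $r$. In an adapted orthonormal frame its Riemann tensor is $r^{1-d}$ times a fixed tensor that is invariant under radial boosts and rotations. On a geodesic of angular momentum $L$, the angular part of $\dot\x$ has square $L^2/r^2$. Hence
\begin{equation}
w_2=\text{constant}+r^{2-2d}\,Y(L^2/r^2)
\end{equation}
for a polynomial $Y$.

In the same frame the Riemann tensor is diagonal on bivectors, with sectional curvatures $k_{ac}$. So $Z^a{}_b$ is diagonal with the positive eigenvalues $2\sum_{c\ne a}k_{ac}^2$, and the two eigenvalues in the radial plane are equal. For radial motion all three curvature terms in \eqref{eq:w2} are then positive, so $Y(0)>0$. For every $L$, $w_2$ is thus a nonconstant rational function of $r$. It is constant on a time interval only if $r$ is. Conversely, geodesics of constant $r$ are Killing orbits.

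We conclude that \emph{free fall in a Ricci-flat spacetime has a finite rate for $d\le7$, whereas in Schwarzschild-Tangherlini with $d\ge8$ a geodesic has a finite rate on an interval of regular times if and only if it is circular}.

\subsection{Schwarzschild embedded in any Minkowski space}

The GEMS method models a detector in curved spacetime by its image under an isometric embedding in flat spacetime. For Fronsdal's embedding of four-dimensional Schwarzschild \cite{fronsdal}, the image of a noncircular geodesic has nonconstant acceleration and hence a divergent rate \cite{HL}; see also \cite{RT} for the acceleration of radial worldlines. We show that changing the embedding cannot remove the generic divergence.

The black hole interior has the metric
\begin{equation}
-\Phi^{-1}\dd r^2+\Phi\,\dd t^2+r^2\dd\Omega^2,\qquad\Phi:=\frac{r_s}{r}-1,\qquad0<r<r_s .
\end{equation}
Take any smooth isometric immersion of it in $D$-dimensional Minkowski space. Necessarily $D\ge6$ \cite{kasner}. The second fundamental form $\II$ takes values in the normal bundle, whose metric is positive definite. The image of a geodesic with tangent $\mathsf v$ has acceleration $\II(\mathsf v,\mathsf v)$.

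Let $\mathcal J(\mathsf v)$ be the derivative of $|\II(\mathsf v,\mathsf v)|^2$ along the affinely parametrised geodesic with tangent $\mathsf v$. On each tangent space $\mathcal J$ is a homogeneous polynomial of degree five. By \eqref{eq:leading} and \eqref{eq:w1}, the GEMS rate diverges at any switch-off moment with $\mathcal J(\dot\x)\ne0$.

We claim that $\mathcal J$ cannot vanish identically over a region of the form
\begin{equation}
0<r<r_1,\qquad(t,\Omega)\text{ in a neighbourhood of }(t_*,\Omega_*).
\label{eq:region}
\end{equation}
Suppose that it does. Then $|\II(\mathsf v,\mathsf v)|$ is conserved along all geodesics in the region, null ones included. The vector fields
\[
\mathsf e=-\sqrt\Phi\,\partial_r,\qquad\mathsf l_\pm=-\partial_r\pm\Phi^{-1}\partial_t
\]
are tangent to affinely parametrised geodesics. Follow them backwards from $(t_*,r,\Omega_*)$ to a fixed small radius $r_2>r$. Since $t$ changes by at most $\int_0^{r_2}\dd r/\Phi$, the curves stay in the region and end in a compact set independent of $r$. Hence $\II(\mathsf e,\mathsf e)$ and $\II(\mathsf l_\pm,\mathsf l_\pm)$ have bounded norm at $(t_*,r,\Omega_*)$ as $r\to0$. Because $\mathsf l_++\mathsf l_-=2\mathsf e/\sqrt\Phi$, the same holds for
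\[
2\,\II(\mathsf l_+,\mathsf l_-)=4\Phi^{-1}\II(\mathsf e,\mathsf e)-\II(\mathsf l_+,\mathsf l_+)-\II(\mathsf l_-,\mathsf l_-).
\]
The radial plane has sectional curvature of magnitude $r_s/r^3$, and $\mathsf l_+\cdot\mathsf l_-=-2/\Phi$. The Gauss equation therefore gives
\begin{equation}
\frac{4r_s}{r^3\Phi^2}=\Bigl|\,\II(\mathsf l_+,\mathsf l_+)\cdot\II(\mathsf l_-,\mathsf l_-)-|\II(\mathsf l_+,\mathsf l_-)|^2\Bigr| .
\end{equation}
The right-hand side is bounded, while the left-hand side grows as $4/(r_sr)$. This contradiction proves the claim.

Now label the infalling timelike geodesics by their unit tangents at $r=r_s/2$. Those on which $\mathcal J(\dot\x)$ is somewhere nonzero form an open set. If this set were not dense, $\mathcal J(\dot\x)$ would vanish along all geodesics in some nonempty open family. Choose one member. On any causal curve
\[
|\dd t/\dd r|\le\Phi^{-1},\qquad|\dd\Omega/\dd r|\le r^{-1}\Phi^{-1/2},
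\]
and both bounds are integrable at $r=0$. So $(t,\Omega)$ has a limit $(t_*,\Omega_*)$ along the chosen geodesic. Its images under small $t$-translations and rotations belong to the family and cover a region of the form \eqref{eq:region}. At each point of that region, the tangents of the family fill an open subset of the unit hyperboloid. The homogeneous polynomial $\mathcal J$ then vanishes on the whole tangent space, contrary to the claim. We have shown the following.

\begin{quote}\itshape
For every smooth isometric immersion of the Schwarzschild interior in a Minkowski space of dimension $D$, and every Hadamard state on that space, there is an open dense set of infalling geodesics on each of which the GEMS rate diverges for a nonempty open set of switch-off moments. The divergence is logarithmic for $D=6$ and of order $\delta^{6-D}$ for $D\ge7$.
\end{quote}

If the immersion is real analytic on the extended spacetime, $\mathcal J$ is a nonzero analytic function on the connected bundle of future unit timelike vectors. The GEMS rate in free fall then diverges for almost every switch-off position and velocity, outside the horizon as well as inside. The true four-dimensional rate, by contrast, is finite at every regular time \cite{louko-satz}.

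\section{Summary and outlook}
\label{sec:summary}

Formula \eqref{eq:main} gives the transition rate of a rapidly switched Unruh-DeWitt detector in every dimension $d\ge3$, for all Hadamard states on globally hyperbolic spacetimes. Its divergences come from the time variation of the singular coefficients of the correlation function. The leading coefficient is universal, which is why nothing diverges below six dimensions. Starting at $d=6$, every second dimension adds one quantity that must be constant, and in Minkowski space this is the next Frenet curvature.

When the conditions hold, the limit is the profile-independent expression \eqref{eq:fin}. When they fail, the leading divergence is multiplied by a strictly positive factor for every profile, and \eqref{eq:optimal} gives the best that monotone switching can do against a power divergence. Since the divergent terms do not depend on the state, the difference between the rates in two Hadamard states has a finite, profile-independent limit on every worldline.

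We have worked throughout in first-order perturbation theory, so the coupling must be small enough for the transition probability to remain small at the chosen $\delta$. Our GEMS argument uses the approach to the singularity and an ambient space with one time direction. It leaves open embeddings of the exterior alone and embeddings with several time directions.

\end{document}
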